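\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cW}{\mathcal{W}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Prym-Tyurin varieties from self-products of groups]{Prym-Tyurin varieties from self-products of groups: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{14H40, 14K10}
\keywords{Prym-Tyurin variety, fibre product, correspondence}

\begin{abstract}
Carocca, Lange, Rodr\'iguez and Rojas showed that two Prym-Tyurin varieties of exponent $q$, presented by a finite group $G$ and a subgroup $H$, give rise to one of exponent $[G:H]q$ for the group $G \times G$, which under an additional assumption is their product. We derive this from the K\"unneth formula and the elementary properties of the norm map. No criterion for Prym-Tyurin varieties is applied to the product group, and the additional assumption is not needed.
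\end{abstract}
\maketitle

\section{Introduction}

Let $\varphi_1$ and $\varphi_2$ be coverings of the projective line, of degrees $d_1$ and $d_2$ and with disjoint branch loci, and form their fibre product
\begin{equation} \label{diag}
\xymatrix@R=0.5cm{
 & X \ar[dl]_{q_1} \ar[dr]^{q_2}\\
X_1 \ar[dr]_{\varphi_1} & & X_2 \ar[dl]^{\varphi_2}\\
 & \PP^1 }
\end{equation}
Pulling back line bundles gives a homomorphism of Jacobians
$$
u := q_1^* + q_2^* : JX_1 \times JX_2 \longrightarrow JX .
$$
Is it an embedding? The question arises in the study of {\it Prym-Tyurin varieties of exponent $q$}, the abelian subvarieties $P$ of a Jacobian $(JC,\Theta_C)$ such that $\Theta_C|_P = q\,\Xi$ for a principal polarization $\Xi$ of $P$.

The first case is due to Mumford \cite[p.~346]{M}: for $d_1=d_2=2$ the product $JX_1 \times JX_2$ is a classical Prym variety in $JX$. Lange, Recillas and Rojas \cite{LRR} treated trigonal curves, and Salomon \cite{S} obtained products of two $n$-gonal Jacobians as Prym-Tyurin varieties of exponent $n$.

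Carocca, Lange, Rodr\'iguez and Rojas placed these examples in a general framework. Given a Galois covering $Z \to \PP^1$ with group $G$, a subgroup $H$ and a set of rational irreducible representations of $G$, they define in \cite{hecke} an abelian subvariety of $J(Z/H)$. Under certain conditions, recalled in Section 2, it is a Prym-Tyurin variety, and the data are called a {\it presentation} of it. The main theorem of their paper \cite{self} is the following, except that part (b) is proved there under the assumption that neither $q_i$ factors through a nontrivial cyclic \'etale covering.

\begin{thm} \label{main}
Let $Z_1$ and $Z_2$ be Galois coverings of $\PP^1$ with group $G$ and disjoint branch loci. For $i=1,2$ let $P_i \subset J(Z_i/H)$ be a Prym-Tyurin variety of exponent $q$, both being presented by the same subgroup $H$ and the same representations. Then

{\em (a):} the action of $G^2 = G \times G$ on $Z = Z_1 \times_{\PP^1} Z_2$ defines a Prym-Tyurin variety $P \subset J(Z/H^2)$ of exponent $[G:H]q$;

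{\em (b):} $P \simeq P_1 \times P_2$ as principally polarized abelian varieties.
\end{thm}

The precise statements are Theorem \ref{prod} and Corollary \ref{pres}. In \cite{self}, as in \cite{LRR} and in the sequel \cite{jac}, the injectivity of $u$ on $P_1 \times P_2$ comes last. One first shows that $P$ is a Prym-Tyurin variety by Kanev's criterion \cite{K}, either directly or through \cite{hecke}. A computation of $\dim P$ then shows that $u$ induces an isogeny onto $P$, and a comparison of polarization types shows that this isogeny is an isomorphism.

We reverse this order and begin with a statement that involves no group.

\begin{thm} \label{emb}
In diagram \eqref{diag} the map $u$ is always an embedding, and $u^*\Theta_X$ is the product of the polarizations $d_2\Theta_{X_1}$ and $d_1\Theta_{X_2}$.
\end{thm}

For simply ramified trigonal curves the embedding is a corollary of the main results of \cite{LRR}, whose authors remark that they had found no other proof. It takes a few lines once $X$ is viewed as a divisor on $X_1 \times X_2$. Theorem \ref{main} then reduces to the equality $P = u(P_1 \times P_2)$, which can be read off from the definition of $P$. Both parts follow at once, with no use of Kanev's criterion on $X$, no count of ramification or double cosets, and no dimension formula.

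The tools are classical. The injectivity of $u$ is an instance of the Lefschetz theorem for an ample curve on a surface. We prove it by the usual restriction sequence (compare \cite[III.7.9]{H}), with the K\"unneth formula in place of a vanishing theorem. The connectedness of $X$, obtained along the way, is well known \cite{FH, HRV}. The identities for the norm map in Lemma \ref{pol} are standard; Flynn and Testa \cite{FT}, for instance, use them for fibre products. Formula \eqref{split} is \cite[Lemma 3.2]{self}, and we give a shorter derivation of it.

Section 2 fixes the definitions, Section 3 contains the proofs, and Section 4 revisits two examples of \cite{self}. The ground field is $\mathbb{C}$, and curves are smooth, projective and connected.

\section{Preliminaries}

We identify each Jacobian, and each product of Jacobians, with its dual by the canonical polarization, and write $\boxplus$ for the product of polarizations. The following facts are standard (see \cite[Sections 2.4 and 11.4]{BL}). For a covering of curves $f$, the dual of $f^*$ is the norm map $\Nm_f$, and $\Nm_f \circ f^* = \deg f$. For a homomorphism $u: A \to JC$, the class $u^*\Theta_C$ is the one given by the homomorphism $\widehat{u} \circ u : A \to \widehat{A}$.

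Let $G$ be a finite group and $H$ a subgroup. Fix distinct nontrivial rational irreducible representations $\cW_1, \ldots, \cW_r$ of $G$. Choose a complex irreducible constituent $V_k$ of each $\cW_k$, with character field $K_k$, and put
$$
\chi := \sum_{k=1}^r \tr_{K_k/\QQ} \chi_{V_k}.
$$
This is an integer-valued character, so $\chi(g^{-1}) = \chi(g)$. For a Galois covering $Z \to \PP^1$ with group $G$ and quotient map $\pi: Z \to Z/H$, consider the correspondence on $Z/H$ given by
\begin{equation} \label{defD}
\cD(\pi(z)) = \sum_{g \in G} \chi(g)\, \pi(gz).
\end{equation}
It is the correspondence of \cite{hecke} and \cite[(2.1)]{self}. Indeed, collecting the terms of a coset $Hg$ gives $\pi(gz)$ the coefficient
$$
\beta(g) := \sum_{h \in H} \chi(hg) = \sum_{h \in H} \chi(hg^{-1}),
$$
which depends only on $HgH$ and is the coefficient used there. Let $\delta$ be the endomorphism of $J(Z/H)$ induced by $\cD$. We call $\im \delta$ the abelian subvariety {\it defined by} the action of $G$, with respect to $H$ and the $\cW_k$.

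The rest of this section explains the word ``presentation''; it is not used in the proof of Theorem \ref{prod}. Let $G_1, \ldots, G_t$ represent the conjugacy classes of nontrivial cyclic subgroups of $G$, and let $s_j$ be the number of branch points of $Z \to \PP^1$ over which the stabilizers are conjugate to $G_j$. The data form a {\it presentation of exponent $q$} if:
\begin{enumerate}
\item[(i)] the $V_k$ have a common dimension $n$ and character field $L$, all $V_k^H$ have dimension $1$, and for each subgroup $N \supsetneq H$ some $V_k^N$ is zero;
\item[(ii)] $q = |G|/(bn)$, where $b = \gcd\{\beta(1) - \beta(g) \mid g \in G\}$;
\item[(iii)] $\sum_j s_j\, e(G_j) = 0$, where
$$
e(C) := q[L:\QQ] \sum_{k=1}^r (n - \dim V_k^{C}) - [G:H] + |H \backslash G/C| .
$$
\end{enumerate}
The name comes from \cite[Theorem 4.8 and Section 4.4]{hecke}: in this case $\im \delta$ is a Prym-Tyurin variety of exponent $q$, and
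\begin{equation} \label{dim}
\dim \im \delta = [L:\QQ] \sum_{k=1}^r \Big[ -n + \frac{1}{2} \sum_{j=1}^t s_j (n - \dim V_k^{G_j}) \Big].
\end{equation}

\section{The construction}

The first two lemmas concern diagram \eqref{diag}, and together they prove Theorem \ref{emb}.

\begin{lem} \label{inj}
The fibre product $X$ is smooth and connected, and $u$ is an embedding.
\end{lem}

\begin{proof}
Over each point of $\PP^1$ one of the $\varphi_i$ is \'etale. So $X$ is locally \'etale over $X_1$ or $X_2$, and hence smooth.

In the surface $X_1 \times X_2$, the divisor $X$ is the preimage of the diagonal of $\PP^1 \times \PP^1$. Its ideal sheaf is therefore $\varphi_1^*\cO(-1) \boxtimes \varphi_2^*\cO(-1)$. Let $M_i$ be a line bundle of degree $0$ on $X_i$ and put $N_i = M_i \otimes \varphi_i^*\cO(-1)$. Restriction to $X$ gives the exact sequence
$$
0 \longrightarrow N_1 \boxtimes N_2 \longrightarrow M_1 \boxtimes M_2 \longrightarrow q_1^*M_1 \otimes q_2^*M_2 \longrightarrow 0 .
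$$
Both $N_i$ have negative degree, so $H^0(N_1) = H^0(N_2) = 0$. By the K\"unneth formula, $H^0$ and $H^1$ of $N_1 \boxtimes N_2$ vanish, and so
$$
H^0(X, q_1^*M_1 \otimes q_2^*M_2) \simeq H^0(X_1,M_1) \otimes H^0(X_2,M_2).
$$
For trivial $M_1$ and $M_2$ this says that $X$ is connected. If $(M_1,M_2) \in \ker u$, the left hand side is nonzero. Then each $M_i$ has a nonzero section and, being of degree $0$, is trivial. Thus $u$ is an injective homomorphism of complex abelian varieties, that is, an embedding.
\end{proof}

\begin{lem} \label{pol}
We have $u^*\Theta_X = d_2\Theta_{X_1} \boxplus d_1\Theta_{X_2}$, and the dual map $\widehat{u} = (\Nm_{q_1}, \Nm_{q_2})$ is surjective.
\end{lem}

\begin{proof}
The endomorphism $\widehat{u} \circ u$ of $JX_1 \times JX_2$ has the matrix $(\Nm_{q_i} \circ q_j^*)$. Its diagonal entries are $\deg q_1 = d_2$ and $\deg q_2 = d_1$. For $i \neq j$ and $x \in X_j$, the map $q_i$ takes the fibre of $q_j$ over $x$ isomorphically onto the fibre of $\varphi_i$ over $\varphi_j(x)$. Hence $\Nm_{q_i} \circ q_j^* = \varphi_i^* \circ \Nm_{\varphi_j}$, which factors through $J\PP^1 = 0$. So $\widehat{u} \circ u = \operatorname{diag}(d_2,d_1)$, and both assertions follow.
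\end{proof}

Now let $Z_1$ and $Z_2$ be Galois coverings of $\PP^1$ with group $G$ and disjoint branch loci, and let $\pi_i : Z_i \to X_i := Z_i/H$ be the quotient maps. The $X_i$ form a diagram \eqref{diag} with $d_1 = d_2 = d := [G:H]$. By Lemma \ref{inj}, both $X$ and $Z := Z_1 \times_{\PP^1} Z_2$ are smooth and connected. The group $G^2$ acts simply transitively on a general fibre of $Z \to \PP^1$, and $H^2$ does so on a general fibre of $(\pi_1,\pi_2): Z \to X$. Thus $Z \to \PP^1$ is Galois with group $G^2$, and $X = Z/H^2$.

Let $\cD_i$ be the correspondence \eqref{defD} on $X_i$ for $G$, $H$ and the $\cW_k$. Let $\cD$ be the one on $X$ for $G^2$, $H^2$ and the $2r$ representations $\cW_k \otimes V_0$ and $V_0 \otimes \cW_k$, where $V_0$ is the trivial representation. We write
$$
P_i = \im \delta_i \subset JX_i \quad \text{and} \quad P = \im \delta \subset JX
$$
for the abelian subvarieties they define.

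\begin{thm} \label{prod}
The map $u$ restricts to an isomorphism $P_1 \times P_2 \to P$, under which $\Theta_X|_P$ corresponds to $d\,(\Theta_{X_1}|_{P_1} \boxplus \Theta_{X_2}|_{P_2})$.

In particular, if $P_1$ and $P_2$ are Prym-Tyurin varieties of exponent $q$, then $P$ is a Prym-Tyurin variety of exponent $[G:H]q$, isomorphic to $P_1 \times P_2$ as a principally polarized abelian variety.
\end{thm}

\begin{proof}
The character defining $\cD$ is $(g_1,g_2) \mapsto \chi(g_1) + \chi(g_2)$. Let $x = (x_1,x_2) \in X$ lie over neither branch locus, and write $x_i = \pi_i(z_i)$. By \eqref{defD},
$$
\cD(x) = \sum_{g_1,g_2 \in G} \big(\chi(g_1) + \chi(g_2)\big) \cdot \big(\pi_1(g_1z_1), \pi_2(g_2z_2)\big).
$$
When $g_1$ is fixed and $g_2$ runs through $G$, the point on the right runs $|H|$ times through the fibre of $q_1$ over $\pi_1(g_1z_1)$. The same holds with the indices exchanged. Therefore
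\begin{equation} \label{split}
\cD(x) = |H| \, \big( q_1^*(\cD_1(x_1)) + q_2^*(\cD_2(x_2)) \big).
\end{equation}
The differences of such points $x$ generate $JX$, so
$$
\delta = u \circ (\delta_1 \times \delta_2) \circ |H|\,\widehat{u}.
$$
Since $|H|\,\widehat{u}$ is surjective, taking images gives $P = u(P_1 \times P_2)$. Lemmas \ref{inj} and \ref{pol} now give the first assertion.

If $\Theta_{X_i}|_{P_i} = q\,\Xi_i$ with $\Xi_i$ principal, then $\Theta_X|_P$ corresponds to $dq\,(\Xi_1 \boxplus \Xi_2)$, and $\Xi_1 \boxplus \Xi_2$ is principal. This is the second assertion.
\end{proof}

This proves Theorem \ref{main}. In terms of presentations the result reads as follows; it contains \cite[Theorems 3.3 and 3.6]{self}.

\begin{cor} \label{pres}
Suppose that for $i=1,2$ the action of $G$ on $Z_i$, with numbers of branch points $s_1^i, \ldots, s_t^i$, gives a presentation of exponent $q$. Then $P$ is a Prym-Tyurin variety of exponent $[G:H]q$ in $JX$, it is isomorphic to $P_1 \times P_2$ as a principally polarized abelian variety, and
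$$
\dim P = [L:\QQ] \sum_{k=1}^r \Big[ -2n + \frac{1}{2} \sum_{j=1}^t (s_j^1 + s_j^2)(n - \dim V_k^{G_j}) \Big].
$$
\end{cor}

\begin{proof}
The presented varieties $P_1$ and $P_2$ are Prym-Tyurin varieties of exponent $q$. Apply Theorem \ref{prod} and add their dimensions \eqref{dim}.
\end{proof}

\begin{rem}
The proof in \cite{self} passes through the fact that, in the situation of Corollary \ref{pres}, the data for $G^2$ again satisfy (i)--(iii). We have not needed this, but recall the verification for completeness. Condition (i) holds because a subgroup strictly containing $H^2$ has a projection strictly containing $H$. The function $\beta$ becomes $|H|(\beta(g_1) + \beta(g_2))$, so $b$ becomes $|H|b$ and $q$ becomes $dq$. Finally, a stabilizer $C$ for $Z_1$ becomes $C \times \{1\}$. This group acts trivially on each $V_0 \otimes V_k$, and $|H^2 \backslash G^2/(C \times \{1\})| = d\,|H \backslash G/C|$. So $e(C)$ becomes $d\,e(C)$, and likewise for $Z_2$, which gives (iii).
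\end{rem}

\begin{rem}
The introduction of \cite{self} states that $u$ cannot be an embedding unless one of the $d_i$ divides the other. Lemma \ref{inj} shows that there is no such restriction. For instance, if $X_1$ and $X_2$ are elliptic and $(d_1,d_2) = (2,3)$, the image of $u$ is a product of elliptic curves with a polarization of type $(1,6)$.
\end{rem}

Since the degrees in Theorem \ref{emb} may differ, the construction can be iterated.

\begin{cor}
Let $X_1, \ldots, X_m$ be coverings of $\PP^1$ of degree $d$ with pairwise disjoint branch loci, and let $P_i \subset JX_i$ be any Prym-Tyurin varieties of exponent $q$. Then $P_1 \times \cdots \times P_m$ is a Prym-Tyurin variety of exponent $d^{m-1}q$ in the Jacobian of $X_1 \times_{\PP^1} \cdots \times_{\PP^1} X_m$.
\end{cor}

\begin{proof}
Use induction on $m$, applying Theorem \ref{emb} to $X_m$ and the fibre product of the other curves. The latter has degree $d^{m-1}$ and is unramified over the branch locus of $X_m$.
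\end{proof}

The case of simply ramified coverings and $P_i = JX_i$ is due to \cite{jac}.

\section{Examples}

\begin{ex}
Let $G$ have order $2$, let $H$ be trivial and let $\chi$ be the sign character. Then $X_i = Z_i$ is a double covering of $\PP^1$ with involution $\iota_i$, and $\delta_i = 1 - \iota_i = 2$. So $P_i = JX_i$ and $q = 1$. On $X$, formula \eqref{defD} gives $\delta = 2(1 - \iota)$ with $\iota = (\iota_1,\iota_2)$. The involution $\iota$ has no fixed points, because the branch loci are disjoint. Hence $P$ is the Prym variety of the \'etale double covering $X \to X/\langle \iota \rangle$, and Theorem \ref{prod} gives Mumford's isomorphism $P \simeq JX_1 \times JX_2$.
\end{ex}

\begin{ex}
The main example of \cite{self} is the dihedral group $G = \mathbf{D}_p$ for an odd prime $p$, with $H$ of order $2$ and the rational irreducible representation of degree $p-1$. Here $\chi$ equals $p-1$ at the identity, $-1$ at the other rotations and $0$ at the reflections. The rotations represent the cosets of $H$, so \eqref{defD} reads
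$$
\cD_i(x) = p\,x - \varphi_i^*(\varphi_i(x)).
$$
Thus $\delta_i = p$ and $P_i = JX_i$. By Theorem \ref{prod}, $P \simeq JX_1 \times JX_2$ is a Prym-Tyurin variety of exponent $p$ in $JX$, as in \cite[Proposition 4.2]{self}.
\end{ex}

\end{document}
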